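\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\R}{\mathcal R}
\newcommand{\JT}{\mathring{\mathcal R}}
\newcommand{\cH}{\mathcal H}
\newcommand{\AH}{\widehat{\mathcal H}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bu}{\mathbf u}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tab}{Tab}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
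\DeclareMathOperator{\len}{len}

\title{The Jacobi--Trudi algebra in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhou realized the Jacobi--Trudi formula as the restriction to $\mathbb CS_n$ of a BGG
resolution over a quasi-hereditary quotient of a type $A_\infty$ KLR algebra. We extend
this to all skew shapes, all commutative rings and all Hecke parameters. The new
ingredient is a homomorphism from the affine Hecke algebra to the type $A_\infty$ KLR
algebra which has no denominators. Along it, the BGG resolution always restricts to a
resolution of the Specht module by integral forms of permutation modules. For a
partition $\lambda$ with $\ell$ rows, the terms are the permutation modules themselves
when $\lambda$ is a hook or the quantum characteristic exceeds $\lambda_2+\ell-2$. For
every choice of $\lambda_2,\dots,\lambda_\ell$ this is the best condition independent
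of $\lambda_1$, whichever homomorphism is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\theta=\lambda/\mu$ be a skew shape with $n$ boxes and $\ell$ rows, some of which
may be empty. The contents in its $j$-th row run from $a_j=\mu_j-j+1$ to
$b_j=\lambda_j-j$. For $w\in S_\ell$, let $w\circ\theta$ be the sequence with entries
$b_{w^{-1}(j)}-a_j+1$, and let $W_\theta$ be the set of $w$ for which no entry is
negative. The Jacobi--Trudi formula reads
\[
s_\theta=\det\big(h_{\lambda_i-\mu_j-i+j}\big)_{i,j}
=\sum_{w\in W_\theta}(-1)^{\ell(w)}h_{w\circ\theta}.
\]
The left side is the character of a skew Specht module $\Sigma_\theta$, and
$h_{w\circ\theta}$ is the character of a permutation module $E_{w\circ\theta}$.

For a partition $\lambda$, and over $\mathbb C$, Zhou \cite[Theorem A]{Zh} explains this
formula by highest weight theory. A quasi-hereditary quotient $\JT_\lambda$ of a type
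$A_\infty$ KLR algebra, the \emph{Jacobi--Trudi algebra}, has a simple module with a BGG
resolution. A homomorphism $\mathbb CS_n\to\JT_\lambda$ turns it into a resolution of
$\Sigma_\lambda$ by the $E_{w\circ\lambda}$. Skew shapes and the modular setting are
left there as further questions.

The difficulty in the modular setting is the homomorphism. It comes from the
Brundan--Kleshchev isomorphism \cite{BK}, which divides by differences of contents, and
in characteristic $p$ that isomorphism leads to a cyclic quiver instead of $A_\infty$.
We show that a homomorphism to the $A_\infty$ algebra nevertheless exists integrally.

\subsection{Main results}
Put $\cZ=\Z[q^{\pm1}]$ and $[t]=(q^t-1)/(q-1)$. Let $\cH_n$ be the Hecke algebra of
$S_n$ over $\cZ$, and $\AH_n$ the affine Hecke algebra. Define
\[
h(\theta)=\begin{cases}0&\text{if $\theta$ contains no $2\times2$ square,}\\
\lambda_2-\mu_\ell+\ell-2&\text{otherwise.}\end{cases}
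\]
For a partition which is not a hook, this is the hook length of the box $(2,1)$.

\begin{mainthm}\label{A}
For every skew shape $\theta$, the Jacobi--Trudi algebra $\JT_\theta$ is a split
quasi-hereditary $\Z$-algebra with weight poset $W_\theta$. There is an exact sequence
of $\Z$-free $\JT_\theta$-modules
\begin{equation}\label{bgg}
\cdots\longrightarrow\bigoplus_{w\in W_\theta,\ \ell(w)=k}\Delta_w\longrightarrow\cdots
\longrightarrow\Delta_1\longrightarrow L_1\longrightarrow0 .
\end{equation}
The differentials are signed right multiplications by explicit KLR diagrams, and $L_1$
is simple over every field.

There is a homomorphism $\varphi\colon\cH_n\to\JT_\theta\otimes\cZ$ with the following
properties, for every commutative ring $\kk$ and every unit $q\in\kk$.
\begin{enumerate}
\item Along $\varphi$, the sequence \eqref{bgg} restricts over $\kk$ to a resolution of
the Specht module $\Sigma_\theta$. The term $\varphi^*\Delta_w$ is the base change of a
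$\cZ$-lattice in the permutation module $E_{w\circ\theta}\otimes\Q(q)$.
\item If $[t]$ is invertible in $\kk$ for $1\le t\le h(\theta)$, then
$\varphi^*\Delta_w\cong E_{w\circ\theta}$ over $\kk$ for all $w\in W_\theta$.
\end{enumerate}
\end{mainthm}

So Zhou's resolution by permutation modules exists, together with its highest weight
explanation, in characteristic $p>\lambda_2+\ell-2$, however long the first row is. The
map $\varphi$ comes from a statement about the whole KLR algebra.

\begin{mainthm}\label{B}
Let $\R_\alpha$ be a KLR algebra of type $A_\infty$ over $\Z$ on $n$ strands. There is
a homomorphism of unital $\cZ$-algebras $\varphi\colon\AH_n\to\R_\alpha\otimes\cZ$. It
sends the polynomial generator $x_k$ to $\sum_\bi([i_k]+q^{i_k}y_k)1_\bi$ plus terms
which are strictly triangular with respect to the idempotents $1_\bi$.
\end{mainthm}

Neither side is localized or completed. In particular there is a ring homomorphism
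$\Z S_n\to\R_\alpha$.

One would most like part (2) of Theorem \ref{A} to hold with no hypothesis, perhaps
for a better choice of $\varphi$. This is false, and the bound $h$ is the right one. Let
$\kk$ be a field, and let $e$ be the least positive integer with $[e]=0$ in $\kk$, or
$\infty$ if there is none. Say that a partition $\lambda$ has \emph{permutation type} if
\emph{some} homomorphism $\cH_n\otimes\kk\to\JT_\lambda\otimes\kk$ makes every
$\Delta_w$ restrict to $E_{w\circ\lambda}$.

\begin{mainthm}\label{C}
Let $\ell\ge2$ and $\lambda_2\ge\dots\ge\lambda_\ell\ge1$.
\begin{enumerate}
\item The partition $(\lambda_1,\dots,\lambda_\ell)$ has permutation type for all
$\lambda_1\ge\lambda_2$ if and only if $\lambda_2=1$ or $e>\lambda_2+\ell-2$.
\item If $\lambda_\ell\ge2$ and $e\nmid\lambda_1-\lambda_2+1$, then $\lambda$ has
permutation type if and only if $e>\lambda_2+\ell-2$.
\item For $e<\infty$ and $\lambda=(e,e)$, no module has a resolution with the terms
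$E_{w\circ\lambda}$ in degrees $\ell(w)$.
\end{enumerate}
\end{mainthm}

We do not decide permutation type for every individual partition; the remaining cases
are described in Section \ref{further}. We also do not treat the nil-Koszulity
statements of \cite{Zh}, or its statements on Soergel calculus.

\subsection{History}
In characteristic zero, resolutions with the Jacobi--Trudi terms are due to Zelevinsky
\cite{Ze} and Akin \cite{Ak}; see also Arakawa--Suzuki \cite{AS}. Over $\Z$ it has long
been known that more terms are needed in general. Larger resolutions were studied by
Akin--Buchsbaum \cite{AB}, Boltje--Hartmann \cite{BH} and Santana--Yudin \cite{SY}. These
are not restrictions of BGG resolutions over $\JT_\theta$.

The algebras $\JT_\theta$ belong to the family of Bowman--Cox--Hazi--Michailidis
\cite{BCHM}. BGG resolutions for that family over arbitrary fields are due to
Bowman--Norton--Simental \cite{BNS1,BNS2} and Bowman--Hazi--Norton \cite{BHN}. The first
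paragraph of Theorem \ref{A} is therefore essentially known, and we prove it in order
to have it over $\Z$ and in the form we need. In those papers the quiver matches the
quantum characteristic of the Hecke algebra, and the module being resolved is a
calibrated simple module. The new content here is the passage from the linear quiver to
Hecke algebras of \emph{every} quantum characteristic: Theorem \ref{B}, parts (1) and
(2) of Theorem \ref{A}, and Theorem \ref{C}.

\subsection{Methodology}
We work inside a version of Webster's type W affine Hecke algebra \cite{W1,W2}, in which
strands have real positions and interact at distances $0$ and $1$. We define it by
divisibility conditions in the manner of Ginzburg--Kapranov--Vasserot \cite{GKV}; its
basis theorem is the analogue of Webster's. Widely spaced strands give $\AH_n$. Placing
each strand of colour $c$ near the point $-c$ gives a copy of $\R_\alpha$. The morphisms
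from the second kind of configuration to the first form a bimodule, and the main point
is that it is free of rank one over $\R_\alpha$.

On the KLR side we use a deformation of the cyclotomic relation, as in \cite{HM2}, and
prove exactness by removing the last strand, as in \cite{BNS1}. Theorem \ref{C} comes
from an elementary obstruction to embedding one permutation module in another.

\subsection{Outline}
Section \ref{klr} recalls KLR algebras. Sections \ref{jt} and \ref{res} construct
$\JT_\theta$ and the resolution \eqref{bgg}. Section \ref{map} proves Theorem \ref{B},
Section \ref{restrict} completes the proof of Theorem \ref{A}, and Section \ref{sharp}
proves Theorem \ref{C}.

\subsection{Conventions}
Modules are left modules, and grading shifts are ignored. Permutations act on sequences
by permuting places. The Hecke relation is $(T_r-q)(T_r+1)=0$. For a composition
$\beta$ we put $\eta_\beta=\sum_{w\in S_\beta}T_w$ and $E_\beta=\cH_n\eta_\beta$. Up to
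isomorphism this does not depend on the order of the parts \cite{DJ}. A subgroup of a
free abelian group is \emph{pure} if the quotient is torsion-free.

\section{Recollections on KLR}\label{klr}

\subsection{Defining KLR}
Let $\alpha$ be a multiset of $n$ integers, called colours, and let $I^\alpha$ be the
set of its orderings $\bi=(i_1,\dots,i_n)$. The KLR algebra $\R_\alpha$ \cite{KL,Ro} is
the ring of operators on $\bigoplus_{\bi\in I^\alpha}\Z[y_1,\dots,y_n]1_\bi$ generated
by the projections $1_\bi$, the dots $y_k$, and the crossings
\begin{equation}\label{psi}
\psi_r1_\bi=\begin{cases}(y_{r+1}-y_r)^{-1}(1-s_r)&i_r=i_{r+1},\\
(y_{r+1}-y_r)s_r&i_r=i_{r+1}+1,\\ s_r&\text{otherwise.}\end{cases}
\end{equation}
Here $s_r$ exchanges $y_r$ with $y_{r+1}$ and sends the summand $\bi$ to the summand
$s_r\bi$. Dots have degree $2$. A crossing of colours $c,c'$ has degree
$-(\epsilon_c-\epsilon_{c+1},\epsilon_{c'}-\epsilon_{c'+1})$, where the $\epsilon_c$
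are orthonormal. The anti-involution $*$ fixes the generators. Note that
$\psi_r^21_\bi=1_\bi$ if $|i_r-i_{r+1}|\ge2$, and that
$\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2=1$ on words beginning $(c,c+1,c)$.

We use the following standard facts.
\begin{itemize}
\item After choosing reduced expressions, the elements
$\psi_wy_1^{m_1}\cdots y_n^{m_n}1_\bi$ form a $\Z$-basis of $\R_\alpha$. Hence the
induction product $M\circ N$ has a basis indexed by shuffles, and its restrictions have
Mackey filtrations \cite[Section 2]{KL}.
\item On $m$ strands of one colour, $\R_\alpha$ is the algebra of $m!\times m!$
matrices over the symmetric polynomials \cite[Section 2]{KL}.
\item Consider finite-dimensional modules over a field, with nilpotent dots. Then
$(M\circ N)^*\cong N^*\circ M^*$ \cite[Theorem 2.2]{LV}, and a simple module $M$ is
determined by the dimensions of the spaces $1_\bi M$ \cite[Theorem 3.17]{KL}.
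\end{itemize}

\subsection{Segments and tableaux}
For $d\ge c-1$, let $L[c,d]$ be the module of rank one on the word $(c,c+1,\dots,d)$,
with dots and crossings acting by zero. Write $L[c]=L[c,c]$.

Fix integers $a_1>\dots>a_\ell$. A \emph{shape} is a sequence $b\in\Z^\ell$ with
$b_j\ge a_j-1$. Its $j$-th row has boxes of contents $a_j,\dots,b_j$, and we call $a_j$
and $b_j$ the left and right ends of this row. Put
\[
\Delta(b)=L[a_1,b_1]\circ\dots\circ L[a_\ell,b_\ell],
\]
with generator $v_b$, and put $\Delta(b)=0$ if $b$ is not a shape. Let $\Tab(b)$ be the
set of fillings of $b$ by $1,\dots,n$ which increase along rows. Let $\ft^b$ be the
filling in reading order, and let $\bi^\ft$ be the content word of $\ft$. Write
$\psi_\ft=\psi_w$, where $w\ft^b=\ft$. Then $\Delta(b)$ has the basis
$\psi_\ft v_b\in1_{\bi^\ft}\Delta(b)$, for $\ft\in\Tab(b)$.

If the content $c$ occurs $m_c$ times in $b$, then
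\begin{equation}\label{ends}
\#\{j:b_j=c\}=m_c-m_{c+1}+\#\{j:a_j=c+1\}.
\end{equation}
So the contents and the left ends determine the multiset of right ends.

\subsection{The cellular basis}
The cyclotomic quotient $\R^\omega_\alpha$ is defined by $1_\bi=0$ if
$i_1\notin\{a_1,\dots,a_\ell\}$, and $y_11_\bi=0$ otherwise. Let $\nu$ be an
$\ell$-multipartition with contents $\alpha$, where the box $(r,c)$ on level $j$ has
content $a_j+c-r$. Let $\ft^\nu$ be its reading tableau, with content word $\bi^\nu$.
Let $y^\nu$ be the product of the $y_k$ over those $k$ for which $i^\nu_k=a_l$ for some
$l$ greater than the level of $k$ in $\ft^\nu$.

\begin{theorem}[{Hu--Mathas \cite[Main Theorem]{HM1}, linear quiver}]
The elements $\psi_{\fs\ft}=\psi_\fs y^\nu1_{\bi^\nu}\psi_\ft^*$, where $\nu$ is as
above and $\fs,\ft$ are standard tableaux of shape $\nu$, form a $\Z$-basis of
$\R^\omega_\alpha$.
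\end{theorem}

Call $\nu$ \emph{multi-row} if some level has at least two rows. The other
multipartitions are the shapes $b$, and for these $y^\nu=1$.

\section{The Jacobi--Trudi algebra}\label{jt}

Let $b_1>\dots>b_\ell$ be the right ends of $\theta$, and let $\alpha$ be its multiset
of contents. By \eqref{ends}, the shapes with contents $\alpha$ are the $wb$ with
$w\in W_\theta$. We write $\Delta_w$, $v_w$, $\ft^w$, $\bi^w$ and $1^w$ for
$\Delta(wb)$, its generator, its reading tableau, the word of that tableau and the
idempotent of that word.

A Bruhat cover $u\lessdot w$ exchanges two entries $(ub)_i>(ub)_j$ with $i<j$, such that
no entry in a place between $i$ and $j$ has an intermediate value. If $wb$ is a shape
then so is $ub$, because $a_i>a_j$. Hence $W_\theta$ is a lower ideal of $S_\ell$.

\subsection{Taking a quotient}

\begin{proposition}\label{ideal}
The span $J$ of the $\psi_{\fs\ft}$ of multi-row shape is a two-sided ideal of
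$\R^\omega_\alpha$. Each $\Delta_w$ is a module over
$\JT_\theta:=\R^\omega_\alpha/J$.
\end{proposition}

For $\theta=\lambda$ this is the algebra of \cite{Zh}, up to a shift of the colours.

\begin{proof}
Let $S=\Z[z_1,\dots,z_\ell]$, with $\deg z_j=2$ and fraction field $K$. Define
$\widehat\R$ over $S$ in the same way as $\R^\omega_\alpha$, but with the relation
$(y_1-z_j)1_\bi=0$ for $i_1=a_j$. Lift $\psi_{\fs\ft}$ to $\widehat\psi_{\fs\ft}$ by
replacing each factor $y_k$ of $y^\nu$ by $y_k-z_l$, where $i^\nu_k=a_l$. By the graded
Nakayama lemma these lifts span $\widehat\R$ over $S$.

Deform $\Delta_w$ to an $S$-free module $\widehat\Delta_w$ by letting the dots act by
$z_j$ on the $j$-th segment. The dots act triangularly on the tableau basis, and the
diagonal entry of $y_k$ at $\ft$ is $z_j$ when $k$ is in row $j$ of $\ft$. These joint
eigenvalues are distinct, even as $w$ varies. So
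$V=\bigoplus_w\widehat\Delta_w\otimes K$ has a basis of joint eigenvectors $f_\ft$. In
particular $V$ is an $\widehat\R$-module.

Suppose that $r$ and $r+1$ lie in different rows $j,j'$ of $\ft$. Take $\psi_r$ if their
colours differ, and $\psi_r(y_r-y_{r+1})+1$ if they agree. This element exchanges $y_r$
and $y_{r+1}$, and its square acts on $f_\ft$ by $1$ or $\pm(z_j-z_{j'})$. So it sends
$f_\ft$ to a nonzero multiple of $f_{s_r\ft}$. It follows that $\widehat\R\otimes K$
maps onto $\bigoplus_w\End_K(\widehat\Delta_w\otimes K)$.

We claim that the multi-row lifts kill $V$. Suppose $\bi^\ft=\bi^\nu$ and the lift of
$y^\nu$ does not kill $f_\ft$. Then the row of each $k$ in $\ft$ is at most its level
in $\ft^\nu$. Indeed, a least counterexample $k$ would be the first entry of its row
$l$, so it would have content $a_l$, and the factor $y_k-z_l$ would kill $f_\ft$. Now if
level $j$ of $\nu$ has a second row, then it has a box of content $a_j-1$. This content
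does not occur in rows $1,\dots,j$ of $\ft$, a contradiction.

The remaining lifts number $\sum_w|\Tab(wb)|^2$ and span the image of
$\widehat\R\otimes K$, so their images are linearly independent. Hence the annihilator
of $V$ in $\widehat\R$ is exactly the $S$-span of the multi-row lifts. Now set all
$z_j=0$.
\end{proof}

\subsection{Stratification}

\begin{lemma}\label{support}
Suppose $\ft\in\Tab(ub)$ has word $\bi^w$. Cut this word into $\ell$ blocks, one for
each row of $wb$. The entries of the first $k$ blocks lie in the first $k$ rows of
$\ft$, and the parts of these rows which they fill have right ends
$(wb)_1,\dots,(wb)_k$ in some order. Consequently $u\le w$, and if $u=w$ then
$\ft=\ft^w$.
\end{lemma}

\begin{proof}
These entries have contents at least $a_k$, so none of them can begin a lower row. The
statement on right ends follows from \eqref{ends}. The filled part of row $i$ ends at
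or before $(ub)_i$. So for each $k$, the decreasing rearrangement of
$(wb)_1,\dots,(wb)_k$ is entrywise at most that of $(ub)_1,\dots,(ub)_k$. This is the
tableau criterion for $u\le w$. If $u=w$, the first $k$ blocks fill the first $k$ rows
for every $k$.
\end{proof}

Write $A=\JT_\theta$. It has the basis $\psi_{\fs\ft}=\psi_\fs1^w\psi_\ft^*$, for
$w\in W_\theta$ and $\fs,\ft\in\Tab(wb)$. Let $A_{<w}$ be the ideal generated by the
$1^u$ with $u<w$.

\begin{proposition}\label{qh}
The algebra $A$ is split quasi-hereditary, and its standard modules are
$A1^w/A_{<w}1^w\cong\Delta_w$.
\end{proposition}

\begin{proof}
By Lemma \ref{support}, $A1^w$ is spanned by the $\psi_\fs1^w$ with $\fs\in\Tab(wb)$
together with basis elements of shapes $ub$ with $u<w$. The same holds for $1^wA$. By
induction, the ideal generated by the $1^u$, for $u$ in a lower ideal of $W_\theta$, is
the span of the basis elements of those shapes. Modulo $A_{<w}$ we therefore have
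$1^wA1^w=\Z$, and multiplication $A1^w\otimes1^wA\to A1^wA$ is bijective. This gives a
heredity chain. By Lemma \ref{support}, $A_{<w}$ kills $\Delta_w$. So $1^w\mapsto v_w$
defines a map $A1^w/A_{<w}1^w\to\Delta_w$, and it sends a basis to a basis.
\end{proof}

\section{BGG resolutions}\label{res}

\subsection{Maps between standard modules}
The first lemma is a KLR form of the theorem of Jacquet--Shalika \cite{JS} that standard
modules have generic socle.

\begin{lemma}\label{rigid}
Let $b',b''$ be any two shapes with contents $\alpha$. Over a field, every nonzero
homomorphism $\Delta(b'')\to\Delta(b')$ is injective, and the space of homomorphisms
has dimension at most one.
\end{lemma}

\begin{proof}
We first check that $L[c]\circ L[c,d]\cong L[c,d]\circ L[c]$ for $d>c$. In either
module the word $(c,c,c+1,\dots,d)$ has multiplicity two. By the matrix algebra fact,
exactly one composition factor contains it. The other words are
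$(c,c+1,\dots,c+k,c,\dots)$ with $k\ge1$. A second composition factor would contain one
of these, and hence, by invertible crossings, the word $(c,c+1,c,\dots)$. It would
contain no word beginning $(c,c,c+1)$ or $(c+1,c,c)$. This contradicts
$\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2=1$. So both modules are simple, and they have
the same character.

Let $\bi$ be the weakly increasing word in $I^\alpha$. We claim that a product of
segments with weakly increasing left ends is a quotient of
$L[i_1]\circ\dots\circ L[i_n]$. Take the last factor $L[c,d]$ with $c=i_1$. It is a
quotient of $L[c]\circ L[c+1,d]$. Move $L[c]$ to the front by the first paragraph, and
apply induction to the remaining factors.

The claim applies to $\Delta(b')^*$, which is therefore generated by
$1_\bi\Delta(b')^*$. Dually, every nonzero submodule $N\subset\Delta(b')$ has
$1_\bi N\neq0$. Moreover $1_\bi\Delta(b')$ has dimension $\prod_cm_c!$, so by the matrix
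algebra fact it is an absolutely simple $1_\bi\R_\alpha1_\bi$-module. The same holds for
$b''$. A nonzero homomorphism is thus nonzero, and hence bijective, on the $\bi$-spaces.
Its kernel is killed by $1_\bi$, so it is zero. Schur's lemma on the $\bi$-spaces gives
the dimension bound.
\end{proof}

Let $u\lessdot w$ in $W_\theta$ exchange the entries $B=(ub)_i>B'=(ub)_j$, where $i<j$.
Let $\ft^w_u\in\Tab(ub)$ be obtained from $\ft^w$ by moving the entries of contents
$B'+1,\dots,B$ from row $j$ to row $i$. This is the tableau used in \cite{Zh}.

\begin{lemma}\label{cover}
There is a homomorphism $\Delta_w\to\Delta_u$ with $v_w\mapsto\psi_{\ft^w_u}v_u$. It is
injective with pure image.
\end{lemma}

\begin{proof}
Write $\ft=\ft^w_u$. We first show that $\ft$ is the only element of $\Tab(ub)$ with
word $\bi^w$. Apply Lemma \ref{support} to any such element. For $k<i$ and for
$k\ge j$, the first $k$ blocks fill the first $k$ rows. For $i\le k<j$, the filled
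parts of rows $i,\dots,k$ have right ends $B',(ub)_{i+1},\dots,(ub)_k$ in some order.
None of $(ub)_{i+1},\dots,(ub)_k$ lies between $B'$ and $B$. Comparing from the largest
value downwards, the rows which end above $B$ are full. Comparing from the smallest
value upwards, the rows which end below $B'$ are full. So row $i$ is filled up to $B'$.
We now know which boxes each block fills. The contents in a block are distinct, so the
tableau is determined.

In $\psi_\ft$, the segment $[B'+1,B]$, of weight $\epsilon_{B'+1}-\epsilon_{B+1}$,
crosses the rows $k$ with $i<k<j$ and the segment $[a_j,B']$. Row $k$ has weight
$\epsilon_{a_k}-\epsilon_{(ub)_k+1}$ and contributes degree $0$, since
$a_k<a_i\le B'+1$ and $(ub)_k\ne B,B'$. The segment $[a_j,B']$ contributes degree $1$.
So $\deg\psi_\ft=1$.

Put $m=\psi_\ft v_u$. By Proposition \ref{qh} we need $1^xAm=0$ for all $x<w$. By Lemma
\ref{support} only $x=u$ matters. Modulo $A_{<u}$, the space $1^uA1^w$ is spanned by
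$1^u\psi_\ft^*$. The vector $1^u\psi_\ft^*m$ has degree $\deg v_u+2$ and lies in
$1^u\Delta_u=\Z v_u$, so it vanishes. Thus the homomorphism exists. Since $m$ is a basis
vector, it is nonzero over every field, and hence injective over every field by Lemma
\ref{rigid}.
\end{proof}

Composing along a chain of covers embeds $\Delta_w$ as a pure submodule
$M_w\subset\Delta_1$. By Lemma \ref{rigid} over $\Q$, it is the only pure submodule
isomorphic to $\Delta_w$. Hence $M_w\subset M_u$ whenever $u\le w$. Put $M_w=0$ for
$w\notin W_\theta$.

\subsection{Exactness}
Choose signs on the covers of $S_\ell$ whose product around each interval of length two
is $-1$, as in \cite{BGG}. The signed inclusions make
$C_k(b)=\bigoplus_{\ell(w)=k}M_w$ a complex. Up to sign, the components of its
differential are the maps of Lemma \ref{cover}. Put $L_1=H_0(C(b))$.

\begin{theorem}\label{exact}
The complex $C(b)$ is exact in positive degrees. The group $1_\bi L_1$ is free of rank
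one if $\bi$ is the content word of a standard tableau of $\theta$, and is zero
otherwise. The module $L_1$ is simple over every field.
\end{theorem}

\begin{proof}
We induct on $n$. If $n=0$, only $w=1$ contributes. Let $n>0$. As a complex of abelian
groups, $C(b)=\bigoplus_c\Res_cC(b)$, where $\Res_c$ picks out the words ending in $c$
and forgets the last strand. This summand is zero unless $c=b_j$ for some $j$. In that
case let $b'$ be obtained from $b$ by lowering $b_j$ by one. The entries of $b$ are
distinct, so the Mackey filtration has at most one nonzero layer, and
$\Res_c\Delta(wb)\cong\Delta(wb')$ for all $w\in S_\ell$. Thus $\Res_cM_w$ is a pure
submodule of $\Delta(b')$ isomorphic to $\Delta(wb')$. By Lemma \ref{rigid} there is
only one such submodule.

If $\Delta(b')=0$, then $\Res_cC(b)=0$. If $b'$ is a strictly decreasing shape, that is,
if row $j$ of $\theta$ ends in a removable box, then $\Res_cC(b)\cong C(b')$.

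In the remaining case $b'_j=b'_{j+1}$. Then $wb'=ws_jb'$, so
$\Res_cM_w=\Res_cM_{ws_j}$. Filter $\Res_cC(b)$ by the length of the shortest element of
the coset $\{w,ws_j\}$. This is a filtration by subcomplexes, because passing to the
shortest element preserves the Bruhat order. Its layers are sums of two-term complexes
with differential $\pm\mathrm{id}$. So $\Res_cC(b)$ is acyclic.

The first two assertions follow by induction. If $\ft$ and $s_r\ft$ are both standard
tableaux of $\theta$, the contents of $r$ and $r+1$ differ by at least two, so $\psi_r$
is an isomorphism between the corresponding lines of $L_1$. Such moves connect all
standard tableaux, which gives simplicity.
\end{proof}

This proves the first paragraph of Theorem \ref{A}. Since \eqref{bgg} is a bounded
exact complex of free abelian groups, it stays exact under every base change.

\section{The map from the Hecke algebra}\label{map}

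In this section all algebras are taken over $\cZ$. We use the presentation of $\AH_n$
which includes the degenerate case $q=1$ (compare \cite{HM2}). It is generated by
$\cH_n$ and $P=\cZ[x_1,\dots,x_n]$, subject to
\[
x_{r+1}T_r-T_rx_r=(q-1)x_{r+1}+1,\qquad T_rx_k=x_kT_r\quad(k\ne r,r+1).
\]
Put $\xi(x,x')=x-qx'-1$, so that
\begin{equation}\label{xi}
\xi([c],[c'])=q^{c'+1}[c-c'-1].
\end{equation}
Let $P'$ be $P$ with all $x_k-x_l$ inverted. The nil-Hecke algebra
$\mathrm{NH}\subset P'\rtimes S_n$ is generated by $P$ and the
$\partial_r=(x_r-x_{r+1})^{-1}(1-s_r)$. It contains $S_n$ and has the $P$-basis
$\{\partial_w\}$. The polynomial representation of $\AH_n$ is the homomorphism
$\AH_n\to\mathrm{NH}$ with
\begin{equation}\label{T}
T_r\longmapsto q+\xi(x_{r+1},x_r)\,\partial_r .
\end{equation}

\subsection{Loadings}
A \emph{loading} is a point $\bu\in\mathbb R^n$ with $u_l-u_k\notin\{0,\pm1\}$ for
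$k\ne l$. Fix loadings $\bu,\bu'$ and $w\in S_n$. Each ordered pair $(k,l)$ with
$k\neq l$ has an initial \emph{gap} $\delta=u_l-u_k$ and a final gap
$\delta'=u'_{w(l)}-u'_{w(k)}$. Taking products over ordered pairs, put
\[
\Xi(w)=\prod_{\delta>1>\delta'}\xi(x_{w(k)},x_{w(l)}),\qquad
\Lambda(w)=\prod_{\delta>0>\delta'}(x_{w(k)}-x_{w(l)}),\qquad
\len(w)=\deg\Lambda(w).
\]
Define
\[
\Hom(\bu,\bu')=\Big\{\textstyle\sum_wf_ww\in\mathrm{NH}\ :\ f_w\in\Xi(w)P'
\text{ for all }w\Big\}.
\]
An element of this $P$-bimodule is \emph{$w$-basic} if $f_w$ is a unit of $\cZ$ times
$\Xi(w)/\Lambda(w)$, and every other $v$ with $f_v\ne0$ has $\len(v)<\len(w)$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item Multiplication maps $\Hom(\bu',\bu'')\times\Hom(\bu,\bu')$ to $\Hom(\bu,\bu'')$.
\item A product of basic elements is basic for the product of the permutations,
provided that along the product each gap crosses each of $0$ and $1$ at most once.
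\item For every $w$, the space $\Hom(\bu,\bu')$ contains a $w$-basic element.
\item Any choice of one $w$-basic element for each $w$ is a basis of $\Hom(\bu,\bu')$
as a left $P$-module and as a right $P$-module. An element supported on permutations
with $\len<N$ is a combination of the basis elements with $\len<N$.
\end{enumerate}
\end{lemma}

\begin{proof}
A gap which goes from above $1$ to below $1$ in two steps does so in one of them. Hence
$\Xi(w'w)$ divides $\Xi(w')\,w'(\Xi(w))$, which proves (1). Likewise
$\len(w'w)\le\len(w')+\len(w)$. Under the hypothesis of (2) we have
$\Xi(w'w)=\Xi(w')\,w'(\Xi(w))$, the same holds for $\Lambda$, and the lengths add. All
other terms in the product are then shorter, which proves (2).

A permutation $w$ is an invertible $w$-basic element of $\Hom(\bu,w\bu)$, so we may
relabel coordinates freely. For (3), take $w=1$ and move from $\bu$ to $\bu'$ along a
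straight line, perturbed so that it meets the walls $u_l-u_k\in\{0,1\}$ one at a time.
It meets each wall at most once. At a wall $u_l-u_k=1$, the polynomial $\Xi(1)$ is
$1$-basic. Near a generic point of a wall $u_k=u_l$, both $1$ and the transposition
$(k\,l)$ have $\Xi=1$, and their lengths across the wall are $1$ and $0$. So
$(x_k-x_l)^{-1}(1-(k\,l))$ is $1$-basic. Now apply (2).

For (4), relabel so that $\bu$ and $\bu'$ are increasing. Then $\len$ is the Coxeter
length, and $\partial_w$ is $\pm\Lambda(w)^{-1}w$ plus shorter terms. Write an element
of $\Hom(\bu,\bu')$ as $\sum_vp_v\partial_v$, and let $w$ have maximal length among
those with $p_w\ne0$. Then $f_w=\pm p_w/\Lambda(w)$. Since $\Xi(w)$ is coprime to every
$x_k-x_l$, it divides $p_w$ in $P$. Subtract a left (or right) multiple of the $w$-basic
element and continue. Linear independence follows from the leading terms.
\end{proof}

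\subsection{The bimodule}
Let $\infty$ denote the loading $(2,4,\dots,2n)$. The operator \eqref{T} is an
$s_r$-basic element of $\Hom(\infty,\infty)$. By Lemma \ref{basic}, each $T_w$ is
$w$-basic, and $\AH_n=\Hom(\infty,\infty)$.

Fix $0<\varepsilon<1/n$. To a word $\bi\in I^\alpha$ attach the loading
\[
\bu(\bi)=(-i_k+\varepsilon k)_{1\le k\le n}.
\]
Identify the summand $\cZ[y_1,\dots,y_n]1_\bi$ of the polynomial representation with
$P$ by
\[
x_k=[i_k]+q^{i_k}y_k .
\]
We claim that $\psi_r1_\bi$ is an $s_r$-basic element of $\Hom(\bu(\bi),\bu(s_r\bi))$.
Only the gaps of the pairs $(r,r+1)$ and $(r+1,r)$ cross an integer. The first goes from
$i_r-i_{r+1}+\varepsilon$ to $i_r-i_{r+1}-\varepsilon$, and the second is its negative.
If $i_r=i_{r+1}$, then \eqref{psi} equals $-q^{i_r}\partial_r$, as required. If
$i_r=i_{r+1}+1$, then $\Xi(s_r)=\xi(x_{r+1},x_r)$, which on the word $s_r\bi$ equals
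$q^{i_r}(y_{r+1}-y_r)$. In the other cases $\Xi(s_r)=\Lambda(s_r)=1$. This proves the
claim. Therefore $1_\bj\R_\alpha1_\bi\subset\Hom(\bu(\bi),\bu(\bj))$, compatibly with
multiplication, and
\[
B_\alpha=\bigoplus_{\bi\in I^\alpha}\Hom(\bu(\bi),\infty)
\]
is an $(\AH_n,\R_\alpha)$-bimodule. Choose a $1$-basic element
$g_\bi\in\Hom(\bu(\bi),\infty)$ for each $\bi$, and put $g=\sum_\bi g_\bi$.

\begin{theorem}\label{free}
The right $\R_\alpha$-module $B_\alpha$ is free of rank one on $g$.
\end{theorem}

\begin{proof}
We show that $g_{w\bi}\psi_w1_\bi$ is $w$-basic. Follow two strands which end at places
$k<l$, and consider the gap $u_l-u_k$ between them. If they do not cross in $\psi_w$,
this gap crosses no integer during $\psi_w$. If they cross, they do so once, and the gap
crosses one integer, upwards. In the last step the gap moves to $2(l-k)>1$, so it can
cross $-1$, $0$ and $1$ only upwards. Hence none of these values is crossed twice, and
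Lemma \ref{basic}(2) applies.

By Lemma \ref{basic}(4), the map $r\mapsto gr$ now sends the basis
$\psi_wy_1^{m_1}\cdots y_n^{m_n}1_\bi$ of $\R_\alpha$ to a $\cZ$-basis of $B_\alpha$.
\end{proof}

We define $\varphi\colon\AH_n\to\R_\alpha$ by
\[
hg=g\,\varphi(h).
\]
This is a unital homomorphism, and $\varphi^*M\cong B_\alpha\otimes_{\R_\alpha}M$ for
every $\R_\alpha$-module $M$.

\begin{example}
Let $n=2$, $\bi=(c+1,c)$ and $\bj=(c,c+1)$. We may take $g_\bi=1$ and
$g_\bj=\partial_1$. From $T_1\partial_1=q\partial_1$ and
$T_1=-1+\partial_1\xi(x_1,x_2)$ we find
\[
\varphi(T_1)=q\,1_\bj-1_\bi-q^{c+1}\psi_11_\bi .
\]
At $q=1$, the module $L[c+1]\circ L[c]$ becomes the regular representation of $\Z S_2$.
\end{example}

The next proposition completes the proof of Theorem \ref{B}. Put
$|\bi|=\#\{k<l:i_k<i_l\}$ and $F_N=\sum_{|\bj|<N}1_\bj\R_\alpha$.

\begin{proposition}\label{tri}
\begin{enumerate}
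\item $\varphi(x_k)1_\bi\in([i_k]+q^{i_k}y_k)1_\bi+F_{|\bi|}$.
\item If $i_r>i_{r+1}$, then
$\varphi(T_r)1_\bi\in\cZ^\times\psi_r1_\bi+F_{|\bi|+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the loadings $\bu(\bi)$ and $\infty$ we have $\len(1)=|\bi|$. Lengths add in the
product $g_{w\bi}\psi_w1_\bi$, so $\len(w)\ge|w\bi|$. By Lemma \ref{basic}(4), an
element supported in lengths less than $N$ lies in $gF_N$. Applying this to
$x_kg_\bi-g_\bi x_k$ gives (1).

In (2), the gap of $(r,r+1)$ in $\bu(\bi)$ already exceeds $1$. So $T_rg_\bi$ is
$s_r$-basic, with $\len(s_r)=|\bi|+1$. It therefore differs from a unit multiple of
$g_{s_r\bi}\psi_r1_\bi$ by shorter terms.
\end{proof}

\subsection{Compatibility with induction}

\begin{proposition}\label{ind}
Let $\kk$ be a commutative $\cZ$-algebra. Let $M$ and $N$ be modules over
$\R_\alpha\otimes\kk$ and $\R_{\alpha'}\otimes\kk$ on which the dots act nilpotently.
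Suppose $[t]$ is invertible in $\kk$ for $1\le t\le\max\alpha'-\min\alpha+1$. Then
\[
\varphi^*(M\circ N)\cong
\Ind_{\AH_m\otimes\AH_{m'}}^{\AH_{m+m'}}(\varphi^*M\boxtimes\varphi^*N),
\]
where $m=|\alpha|$ and $m'=|\alpha'|$.
\end{proposition}

\begin{proof}
For $\bi\in I^\alpha$ and $\bj\in I^{\alpha'}$, let $\bu(\bi|\bj)$ be obtained from the
loading $\bu(\bi\bj)$ of the concatenated word by moving the last $m'$ points far to
the right. Put
\[
X=\bigoplus_{\bi,\bj}\Hom(\bu(\bi\bj),\infty),\qquad
Y=\bigoplus_{\bi,\bj}\Hom(\bu(\bi|\bj),\infty).
\]
Both are $(\AH_{m+m'},\R_\alpha\otimes\R_{\alpha'})$-bimodules. Tensoring $X$ with
$M\boxtimes N$ gives the left side of the proposition.

Let $D$ and $D'$ be basic elements of $\Hom(\bu(\bi),\infty)$ and
$\Hom(\bu(\bj),\infty)$, and let $d$ be a shuffle. Then $D\otimes D'$ moves only gaps
within a block across $0$ or $1$, while $T_d$ moves only gaps between the two blocks
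across these values. So $T_d(D\otimes D')$ is basic. By Lemma \ref{basic}(4), $Y$ is
induced from $B_\alpha\boxtimes B_{\alpha'}$. Hence tensoring $Y$ with $M\boxtimes N$
gives the right side.

Let $k$ range over the first block and $l$ over the second, with colours $c_k$ and
$c_l$. The polynomials
\[
\pi=\prod_{c_l\ge c_k+2}\xi(x_l,x_k),\qquad\pi'=\prod_{c_l\ge c_k}\xi(x_k,x_l)
\]
are the values of $\Xi(1)$ from $\bu(\bi\bj)$ to $\bu(\bi|\bj)$ and back. So they are
morphisms between these loadings. They are symmetric in the dots of each colour in each
block, so they commute with $\R_\alpha\otimes\R_{\alpha'}$. Right multiplication by them
gives bimodule maps $Y\to X$ and $X\to Y$, and both composites are right multiplication
by $\pi\pi'$.

By \eqref{xi}, each factor of $\pi\pi'$ acts on $M\boxtimes N$ as a unit times $[t]$,
plus a nilpotent operator. Here $t$ is $c_l-c_k-1$ or $c_l-c_k+1$, and lies in the
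stated range. So $\pi\pi'$ acts invertibly, and both maps become isomorphisms after
tensoring with $M\boxtimes N$.
\end{proof}

\section{Restricting the resolution}\label{restrict}

We also write $\varphi$ for the composite
$\cH_n\to\AH_n\to\R_\alpha\otimes\cZ\to\JT_\theta\otimes\cZ$.

\subsection{The Specht module}
Over $\Q(q)$, Young's seminormal construction gives a simple $\AH_n$-module $V_\theta$.
It has a basis indexed by the standard tableaux of $\theta$, on which $x_k$ acts by
$[c]$, where $c$ is the content of $k$. Every simple module on which the $x_k$ act
semisimply with eigenvalues of the form $[c]$ arises in this way, and it is determined
by any one of its weights \cite{Ra}.

Let $\ft^0$ be the reading tableau of $\theta$. We define the \emph{Specht module}
$\Sigma_\theta$ to be the $\cH_n$-submodule of $V_\theta$ generated over $\cZ$ by the
basis vector of $\ft^0$. Over other rings we take its base change. For a partition
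$\lambda$, this is the unique torsion-free quotient of $E_\lambda$ with generic fibre
$V_\lambda$. It is thus the Specht module of \cite{Ma}, which at $q=1$ is the dual of
James's Specht module.

\begin{proposition}\label{specht}
We have $\varphi^*L_1\cong\Sigma_\theta$ over $\cZ$. In particular every $T_r$ acts on
$\varphi^*L[c,d]$ by $q$.
\end{proposition}

\begin{proof}
Let $m_\ft$ span the line of $L_1$ belonging to the standard tableau $\ft$, and put
$|\ft|=|\bi^\ft|$. The dots kill $m_\ft$ for degree reasons. By Proposition
\ref{tri}(1), the $x_k$ act triangularly, with the same distinct weights as on
$V_\theta$. Hence $\varphi^*L_1\otimes\Q(q)\cong V_\theta$.

If $\ft\ne\ft^0$, then some $r+1$ lies in a higher row of $\ft$ than $r$. The tableau
$\fs=s_r\ft$ is standard, with $i^\fs_r\ge i^\fs_{r+1}+2$ and $|\fs|=|\ft|-1$. So
$\ft^0$ is the unique standard tableau minimizing $|\ft|$, and by Proposition
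\ref{tri}(1), $m_{\ft^0}$ is a joint eigenvector of the $x_k$. By Proposition
\ref{tri}(2), $T_rm_\fs$ is a unit times $m_\ft$, plus a combination of the $m_{\ft'}$
with $|\ft'|<|\ft|$. By induction, $m_{\ft^0}$ generates $\varphi^*L_1$ over $\cH_n$.
The last assertion is the case of one row.
\end{proof}

\subsection{The standard modules}

\begin{lemma}\label{nested}
If $c'<c\le d<d'$, then $L[c,d]\circ L[c',d']\cong L[c',d']\circ L[c,d]$ over $\Z$.
\end{lemma}

\begin{proof}
Call the right side $N$, and let $\bi=(c,\dots,d,c',\dots,d')$. The first $d-c+1$
letters of $\bi$ do not include $c'$, so in any shuffle they come from $L[c,d]$. Hence
$1_\bi N$ is spanned by one basis vector, and $1_{s_r\bi}N=0$ for $r\ne d-c+1$. The dots
kill this vector for degree reasons. Frobenius reciprocity gives a map from the left
side to $N$ which is nonzero over every field.

The left side is $\Delta_s$ for the left ends $(c,c')$ and the right ends $(d',d)$,
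where $s$ is the nontrivial element of $S_2$. The corresponding Jacobi--Trudi algebra is
generated as an ideal by $1^{\mathrm{id}}$ and $1^s$. By Lemma \ref{support},
$1^{\mathrm{id}}\Delta_s=0$ and $1^s\Delta_s=\Z v_s$. So over a field every nonzero
submodule contains $v_s$, and $\Delta_s$ is simple. Our map is therefore injective over
every field. The ranks agree, so it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We prove (2). The nonempty segments in $\Delta_w$ are listed by decreasing left end.
Sort them by decreasing right end, using adjacent exchanges. Each exchanged pair is
nested as in Lemma \ref{nested}. So $\Delta_w\cong L[c_1,d_1]\circ\dots\circ L[c_m,d_m]$
with $d_1>\dots>d_m$.

Split off the factors one at a time from the left, using Proposition \ref{ind}. At the
$k$-th step we need $[t]$ to be invertible for $1\le t\le d_{k+1}-c_k+1$. We always have
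\[
d_{k+1}-c_k+1\le b_2-a_\ell+1=\lambda_2-\mu_\ell+\ell-2 .
\]
If $\theta$ has no $2\times2$ square, then its contents are distinct, so $d_{k+1}<c_k$
and there is no condition. Under the hypothesis of (2), the $\cH_n$-module
$\varphi^*\Delta_w$ is therefore induced from the $\varphi^*L[c_k,d_k]$. By Proposition
\ref{specht} it is $E_{w\circ\theta}$.

Taking $\kk=\Q(q)$ shows that $\varphi^*\Delta_w$ is a $\cZ$-lattice in
$E_{w\circ\theta}\otimes\Q(q)$. Together with Theorem \ref{exact} and Proposition
\ref{specht}, this proves (1).
\end{proof}

\section{The range of characteristics}\label{sharp}

Now let $\kk$ be a field with $e<\infty$. The cyclotomic polynomial $\Phi_e$ vanishes
at $q$: either $q$ is a primitive $e$-th root of unity, or $q=1$ and $e$ is the
characteristic of $\kk$.

\begin{lemma}\label{embed}
Let $\beta$ and $\gamma$ be compositions of $n$ such that $E_\gamma$ embeds in
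$E_\beta$ over $\kk$.
\begin{enumerate}
\item $\sum_i\lfloor\beta_i/e\rfloor\le\sum_i\lfloor\gamma_i/e\rfloor$.
\item If $\beta$ and $\gamma$ have the same number of nonzero parts, then
$E_{\gamma^-}$ embeds in $E_{\beta^-}$. Here the minus sign means that each nonzero
part is lowered by one.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Over any ring, $\Hom(E_\gamma,E_\beta)$ has a basis of maps
$f_d\colon\eta_\gamma\mapsto\sum_{w\in S_\gamma dS_\beta}T_w$, where $d$ runs over the
shortest double coset representatives \cite{DJ}. Let $\eta=\eta_{(n)}$, a nonzero
element of $E_\gamma$. Let $P_\beta=\prod_i[\beta_i]!$ be the Poincar\'e polynomial of
$S_\beta$. We compute over $\cZ$. From $\eta T_w=q^{\ell(w)}\eta$ we get
\[
P_\gamma f_d(\eta)=\eta f_d(\eta_\gamma)=q^{\ell(d)}\frac{P_\gamma P_\beta}{P_\nu}\,\eta,
\]
where $S_\nu=S_\beta\cap d^{-1}S_\gamma d$. So $f_d(\eta)=q^{\ell(d)}(P_\beta/P_\nu)\eta$.

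The multiplicity of $\Phi_e$ in $P_\beta$ is $\sum_i\lfloor\beta_i/e\rfloor$. Its
multiplicity in $P_\nu$ is at most $\sum_i\lfloor\gamma_i/e\rfloor$, since $S_\nu$ is
conjugate into $S_\gamma$. If (1) fails, then $\Phi_e$ divides every $P_\beta/P_\nu$,
and every homomorphism over $\kk$ kills $\eta$.

(2) Let $r$ be the number of nonzero parts, and put
$\zeta=\sum_{w\in S_r}(-q)^{-\ell(w)}T_w$. By Mackey's formula, the restriction of
$E_\beta$ to $\cH_r\otimes\cH_{n-r}$ is $\bigoplus_\rho E_\rho\boxtimes E_{\beta-\rho}$,
summed over the compositions $\rho$ of $r$ with $\rho_i\le\beta_i$. We have
$\zeta E_\rho=0$ if some $\rho_i\ge2$. Only one $\rho$ remains, and for it
$\zeta E_\rho\cong\zeta\cH_r$ is a line. Thus $\zeta E_\beta\cong E_{\beta^-}$ as
$\cH_{n-r}$-modules, and likewise for $\gamma$. The embedding restricts to an embedding
$\zeta E_\gamma\to\zeta E_\beta$.
\end{proof}

\begin{proposition}\label{obstruct}
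Let $\lambda$ have $\ell$ nonzero parts, of which $r$ are at least $2$. Suppose
$2\le k\le r$ and $\lambda_k+\ell-k\ge e$. Put
\[
m=\lambda_{k-1}-\lambda_k+1,\qquad d=\max(1,\ e+k+1-\lambda_k-r),
\]
so that $1\le d\le e-1$. If $\lambda$ has permutation type, then $m$ is congruent
modulo $e$ to one of $0,\dots,d-1$.
\end{proposition}

\begin{proof}
For $u\le w$ in $W_\lambda$, the module $\Delta_w$ embeds in $\Delta_u$ over $\kk$, by
Lemma \ref{cover}. So $E_{w\circ\lambda}$ embeds in $E_{u\circ\lambda}$. We will obtain
an embedding $E_\gamma\to E_\beta$ in which $\beta$ has two parts $m+e-d$ and $e$,
$\gamma$ has two parts $m+e$ and $e-d$, and all other parts agree. Lemma \ref{embed}(1)
then gives $\lfloor(m-d)/e\rfloor<\lfloor m/e\rfloor$, which is the assertion.

If $\lambda_k\ge e$, then $d=1$. Take $u=1$ and $w=s_{k-1}$. The parts which differ are
$(\lambda_{k-1},\lambda_k)$ for $u$ and $(\lambda_{k-1}+1,\lambda_k-1)$ for $w$. Apply
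Lemma \ref{embed}(2) a total of $\lambda_k-e$ times.

If $\lambda_k<e$, put $j=e+k-\lambda_k$, so that $k<j\le\ell$. Put $j'=\min(j,r)-1$, so
that $j-j'=d$. Placing the right end $b_i$ in row $l$ gives a row of length
$\lambda_i-i+l$. Place $b_i$
\begin{itemize}
\item in row $i$, for $i<k-1$ and for $i>j$;
\item in row $i-2$, for $k<i\le j'+1$;
\item in row $i-1$, for $j'+1<i\le j$.
\end{itemize}
All these lengths are nonnegative, because $j'+1\le r$. The rows $j'$ and $j$ remain.
Let $u$ place $b_{k-1}$ in row $j'$ and $b_k$ in row $j$, and let $w$ do the opposite.
Then $u<w$ in $W_\lambda$. These two rows have lengths $m+e-d$ and $e$ for $u$, and
$m+e$ and $e-d$ for $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The ``if'' statements follow from Theorem \ref{A}(2). For the converses, suppose
$\lambda_2\ge2$ and $e\le\lambda_2+\ell-2$, and apply Proposition \ref{obstruct} with
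$k=2$. Since $d\le e-1$, permutation type fails whenever
$\lambda_1-\lambda_2+1\equiv-1\pmod e$. This proves (1). If $\lambda_\ell\ge2$, then
$r=\ell$ and $d=1$, which proves (2). A resolution as in (3) would embed
$E_{(e+1,e-1)}$ in $E_{(e,e)}$, and Lemma \ref{embed}(1) excludes this.
\end{proof}

\section{Further questions}\label{further}

Permutation type remains undecided for those partitions $\lambda$ with
$e\le h(\lambda)$ which satisfy all the congruences of Proposition \ref{obstruct}. When
$\lambda_\ell\ge2$, these congruences say that $\lambda_k-k\equiv\lambda_1-1\pmod e$
for every $k$ such that the box $(k,1)$ has hook length at least $e$. Does $\varphi$
itself produce permutation modules whenever some homomorphism does?

For $e\le h(\theta)$, the modules $\varphi^*\Delta_w$ take the place of permutation
modules in the Jacobi--Trudi resolution. It would be interesting to know whether they
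always have Specht filtrations, and whether $\varphi$ can be described in terms of the
nilalgebras of \cite{Zh}.

\begin{thebibliography}{BCHM}

\bibitem[Ak]{Ak} K. Akin, \emph{On complexes relating the Jacobi--Trudi identity with
the Bernstein--Gelfand--Gelfand resolution}, J. Algebra 117 (1988).

\bibitem[AB]{AB} K. Akin and D. Buchsbaum, \emph{Characteristic-free representation
theory of the general linear group}, Adv. Math. 58 (1985).

\bibitem[AS]{AS} T. Arakawa and T. Suzuki, \emph{Duality between
$\mathfrak{sl}_n(\mathbb C)$ and the degenerate affine Hecke algebra}, J. Algebra 209
(1998).

\bibitem[BGG]{BGG} I. Bernstein, I. Gelfand and S. Gelfand, \emph{Differential operators
on the base affine space and a study of $\mathfrak g$-modules}, in: Lie groups and their
representations, Halsted, 1975.

\bibitem[BH]{BH} R. Boltje and R. Hartmann, \emph{Permutation resolutions for Specht
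modules}, J. Algebraic Combin. 34 (2011).

\bibitem[BCHM]{BCHM} C. Bowman, A. Cox, A. Hazi and D. Michailidis, \emph{Path
combinatorics and light leaves for quiver Hecke algebras}, Math. Z. 300 (2022).

\bibitem[BHN]{BHN} C. Bowman, A. Hazi and E. Norton, \emph{The modular Weyl--Kac
character formula}, arXiv:2004.13082.

\bibitem[BNS1]{BNS1} C. Bowman, E. Norton and J. Simental, \emph{Characteristic-free
bases and BGG resolutions of unitary simple modules for quiver Hecke and Cherednik
algebras}, arXiv:1803.08736.

\bibitem[BNS2]{BNS2} C. Bowman, E. Norton and J. Simental, \emph{Unitary representations
of cyclotomic Hecke algebras at roots of unity: combinatorial classification and BGG
resolutions}, arXiv:2107.01190.

\bibitem[BK]{BK} J. Brundan and A. Kleshchev, \emph{Blocks of cyclotomic Hecke algebras
and Khovanov--Lauda algebras}, Invent. Math. 178 (2009).

\bibitem[DJ]{DJ} R. Dipper and G. James, \emph{Representations of Hecke algebras of
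general linear groups}, Proc. London Math. Soc. 52 (1986).

\bibitem[GKV]{GKV} V. Ginzburg, M. Kapranov and E. Vasserot, \emph{Residue construction
of Hecke algebras}, Adv. Math. 128 (1997).

\bibitem[HM1]{HM1} J. Hu and A. Mathas, \emph{Graded cellular bases for the cyclotomic
Khovanov--Lauda--Rouquier algebras of type $A$}, Adv. Math. 225 (2010).

\bibitem[HM2]{HM2} J. Hu and A. Mathas, \emph{Seminormal forms and cyclotomic quiver
Hecke algebras of type $A$}, Math. Ann. 364 (2016).

\bibitem[JS]{JS} H. Jacquet and J. Shalika, \emph{The Whittaker models of induced
representations}, Pacific J. Math. 109 (1983).

\bibitem[KL]{KL} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to
categorification of quantum groups I}, Represent. Theory 13 (2009).

\bibitem[LV]{LV} A. Lauda and M. Vazirani, \emph{Crystals from categorified quantum
groups}, Adv. Math. 228 (2011).

\bibitem[Ma]{Ma} A. Mathas, \emph{Iwahori--Hecke algebras and Schur algebras of the
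symmetric group}, University Lecture Series 15, Amer. Math. Soc., 1999.

\bibitem[Ra]{Ra} A. Ram, \emph{Skew shape representations are irreducible}, Contemp.
Math. 325 (2003).

\bibitem[Ro]{Ro} R. Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem[SY]{SY} A. P. Santana and I. Yudin, \emph{Characteristic-free resolutions of
Weyl and Specht modules}, arXiv:1104.1959.

\bibitem[W1]{W1} B. Webster, \emph{Weighted Khovanov--Lauda--Rouquier algebras},
arXiv:1209.2463.

\bibitem[W2]{W2} B. Webster, \emph{On graded presentations of Hecke algebras and their
generalizations}, arXiv:1305.0599.

\bibitem[Ze]{Ze} A. Zelevinsky, \emph{Resolvents, dual pairs, and character formulas},
Funct. Anal. Appl. 21 (1987).

\bibitem[Zh]{Zh} F. Zhou, \emph{BGG resolutions, Koszulity, and stratifications, part
II: the Jacobi--Trudi algebra}, arXiv preprint, May 2026.

\end{thebibliography}
\end{document}
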